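\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\inte}{int}

\title[Almost periodic manifolds with non-semistable ends]{Almost periodic manifolds with non-semistable\\ fundamental groups at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal cover of a closed aspherical manifold is conjectured to have semistable fundamental group at infinity, and in dimension three it is known to be $\R^3$. We show that both statements become false when periodicity is weakened to almost periodicity. For every $n\geq3$ we construct a compact, minimal, uniquely ergodic lamination whose leaves are uniformly contractible $n$-manifolds, and in which no leaf is semistable. In particular, no leaf is inward tame. The leaves come from a self-similar tiling by finitely many shapes. The same tiles give periodic triangulations of $\R^n$, with uniform bounds on valence and contractibility, none of whose pointed limits is semistable. The conjecture for closed manifolds is not settled here.
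\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gu1} and \cite{GT}, Guilbault and Tinsley studied open manifolds whose fundamental group at infinity is not stable. Their basic hypothesis is \emph{inward tameness}: every clean neighborhood of infinity is finitely dominated. It has the following consequence.

\begin{theorem}[see \cite{GT}]\label{GT}
An inward tame manifold with compact boundary has only finitely many ends, and the fundamental group of each end is semistable.
\end{theorem}

Among the manifolds one most wants to understand in this way are the universal covers of closed aspherical manifolds \cite[Section 9]{Gu1}. It is not known whether these must be semistable. That is the manifold case of the Semistability Conjecture for finitely presented groups, which Geoghegan formulated in 1979; see \cite{Gu2} and \cite{Mi}. Non-semistable contractible manifolds are plentiful, the first being Whitehead's \cite{Wh}. The expectation is that they cannot be periodic. Myers \cite{My} and Wright \cite{Wr} showed that many of them cover nothing at all. In dimension three, Perelman's geometrization theorem implies that every closed aspherical manifold is covered by $\R^3$ \cite{MT}.

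We ask how much periodicity is needed. Give a triangulated manifold the path metric in which every simplex is regular with unit edges. It is \emph{uniformly contractible}, with \emph{contractibility function} $\rho$, if every ball $B(x,r)$ is null-homotopic in $B(x,\rho(r))$. The universal cover of a closed aspherical manifold has this property. Moreover, each of its finite patterns recurs with bounded gaps and with a definite frequency. The standard setting in which such recurrence holds without a group of symmetries is that of a leaf of a compact, minimal, uniquely ergodic lamination. Our main result says that in this setting the conjecture can fail for every leaf at once.

\begin{theorem}\label{main}
For each $n\geq3$ there is a compact lamination $\Lambda$ by triangulated open $n$-manifolds such that
\begin{enumerate}
\item $\Lambda$ is minimal and uniquely ergodic,
\item the leaves are uniformly contractible, with a common polynomial contractibility function, and
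\item no leaf has semistable fundamental group at infinity.
\end{enumerate}
\end{theorem}

By Theorem \ref{GT}, no leaf is inward tame, so none is pseudo-collarable or $\mathcal Z$-compactifiable. For $n=3$, every leaf is a contractible open $3$-manifold different from $\R^3$.

Our second result shows that the same behavior appears in limits of closed aspherical manifolds, indeed of tori.

\begin{theorem}\label{tori}
For each $n\geq3$ there is a sequence of triangulations of the $n$-torus, of uniformly bounded valence, whose universal covers $X_1,X_2,\dots$ have a common polynomial contractibility function and the following property. For every choice of base points $x_j\in X_j$, no subsequential pointed limit of $(X_j,x_j)$ has semistable fundamental group at infinity.
\end{theorem}

\begin{remark}
These theorems neither prove nor disprove the Semistability Conjecture, since we produce no cocompact group action on a leaf. They do restrict its possible proofs. An argument that works equally well for the leaves of a minimal, uniquely ergodic lamination cannot succeed. It cannot even produce one semistable leaf.
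\end{remark}

\begin{remark}
The closest earlier construction that we know is due to Semmes \cite{Se}, who built self-similar metrics from the defining sequence of the Whitehead continuum. Rescaled copies of his building block give a uniformly contractible Whitehead manifold of bounded geometry. Every manifold of bounded geometry is a leaf of a compact lamination \cite{AB}. But this manifold contains larger and larger nearly flat balls, so its limits include $\R^3$. Our task is to place the wildness near every point and at every scale, while keeping the geometry bounded. The everywhere singular decompositions of \cite{DW} are a topological precedent. We also use standard ideas from finite subdivision rules \cite{CFP} and from the theory of tiling spaces \cite{AP,Gh}.
\end{remark}

The construction resembles a jigsaw puzzle. A tile is a simplex with one \emph{peg} and several \emph{sockets}, all shaped like solid tori. To subdivide a tile, we remove a Whitehead solid torus from it and triangulate the rest very finely. The small simplices are then replaced by tiles, which are plugged into one another along a spanning tree. The one peg left over fills the removed solid torus. As a result, every small tile runs around a Whitehead curve in the large one.

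Section \ref{background} collects facts about solid tori and triangulations. In Section \ref{general} we list five properties of a subdivision rule and derive the conclusions of Theorem \ref{main} from them. Section \ref{construction} constructs such a rule and completes both proofs. The last section poses a question.

\section{Definitions and Background}\label{background}

Fix $n\geq3$. Manifolds, embeddings and triangulations are PL, and $\inte$ denotes the interior of a manifold.

\subsection{Nested solid tori}

A \emph{solid torus} is a manifold homeomorphic to $D^2\times\T^{n-2}$, where $\T^k=(S^1)^k$. Let $V\subset W$ be solid tori; their boundaries may touch. The polyhedron
\[
C(W,V)=W-\inte V
\]
is connected and contains both $\partial V$ and $\partial W$. Consider the homomorphisms
\[
\pi_1(\partial V)\longrightarrow\pi_1C(W,V)\longleftarrow\pi_1(\partial W).
\]
We call $V$ \emph{concentric} in $W$ if both are isomorphisms. We call $V$ \emph{clasped} in $W$ if both are injective and no nontrivial element of the first image is conjugate into the second.

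For example, $D'\times\T^{n-2}$ is concentric in $D^2\times\T^{n-2}$ for any disk $D'\subset\inte D^2$. Also, $V$ is concentric in $W$ if $W$ is obtained from $V$ by adding a collar, or by attaching an $n$-ball along a boundary $(n-1)$-disk.

\begin{lemma}\label{concentric}
Let $U\subset V\subset W$ be solid tori.
\begin{enumerate}
\item If $U$ is concentric in $V$, then $U$ is concentric (respectively, clasped) in $W$ if and only if $V$ is.
\item If $V$ is concentric in $W$, then $U$ is concentric (respectively, clasped) in $W$ if and only if it is so in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $C(W,U)$ is the union of $C(V,U)$ and $C(W,V)$, which meet in $\partial V$. In case (1), van Kampen's theorem shows that $\pi_1C(W,V)\to\pi_1C(W,U)$ is an isomorphism, under which $\pi_1(\partial V)$ corresponds to $\pi_1(\partial U)$. Case (2) is symmetric.
\end{proof}

For $n=3$ the next lemma describes Whitehead's embedding. In higher dimensions we apply that embedding to one circle factor at a time, as Blankinship did with Antoine's necklace \cite{Bl}.

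\begin{lemma}\label{whitehead}
Every solid torus $W$ contains in its interior a clasped solid torus $V$ that is null-homotopic in $W$.
\end{lemma}

\begin{proof}
Let $w\colon D^2\times S^1\to\inte(D^2\times S^1)$ be the Whitehead embedding. It is null-homotopic, and the closure of its complement is the exterior $\mathcal W$ of the Whitehead link. That link is hyperbolic \cite{Th}. Hence the two boundary groups inject into $\pi_1(\mathcal W)$, and two nontrivial boundary elements are conjugate only if they lie in the same boundary group and are equal.

Write $W=D^2\times S^1_1\times\dots\times S^1_{n-2}$. Let $w_i\colon W\to W$ be $w$ on $D^2\times S^1_i$ and the identity on the other factors. Let $V$ be the image of $w_1\circ\dots\circ w_{n-2}$. The map $w_i$ kills the $i$th generator of $\pi_1(W)$ and fixes the others. Since $W$ is aspherical, $V$ is null-homotopic in $W$.

The space $C(W,V)$ is a chain of pieces $C_i\cong\mathcal W\times\T^{n-3}$, $1\leq i\leq n-2$, glued along $\pi_1$-injective boundary components. So $\partial V$ and $\partial W$ are $\pi_1$-injective. The parametrizations identify the group of each boundary component with $\Z^{n-1}$, with coordinates $(m,l_1,\dots,l_{n-2})$. By the first paragraph, boundary elements that are conjugate in $\pi_1(C_i)$ have the same coordinates. If they lie on opposite sides of $C_i$, then also $m=l_i=0$.

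Regard $\pi_1C(W,V)$ as the fundamental group of a segment of groups, with one extra edge at each end for $\partial V$ and $\partial W$. Suppose $u\in\pi_1(\partial V)$ is conjugate into $\pi_1(\partial W)$. Then $u$ fixes a path in the Bass--Serre tree \cite{Ser} that projects onto the whole segment. Each edge of the path assigns coordinates to $u$, and consecutive edges assign the same ones. The path crosses each $C_i$ from one side to the other, so all the coordinates vanish.
\end{proof}

\begin{lemma}\label{stuck}
Let $K\subset V_0\subset V_1\subset\dots\subset V_m$ be solid tori, with $K$ concentric in $V_0$ and each $V_k$ clasped in $V_{k+1}$. For $k<m$, no essential loop of $\partial V_k$ is freely homotopic in $C(V_m,K)$ to a loop in $C(V_m,V_{k+1})$.
\end{lemma}

\begin{proof}
All boundary groups inject into the adjacent pieces. Therefore
\[
\pi_1C(V_m,K)=\pi_1C(V_k,K)\ast_{\pi_1(\partial V_k)}\pi_1C(V_{k+1},V_k)\ast_{\pi_1(\partial V_{k+1})}\pi_1C(V_m,V_{k+1})
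\]
with injective edge groups. A loop violating the lemma gives a nontrivial element that fixes, in the Bass--Serre tree, a vertex of the first type and a vertex of the third. The path between them passes through some middle vertex using one edge of each type. So a nontrivial element of $\pi_1(\partial V_k)$ is conjugate into $\pi_1(\partial V_{k+1})$ within $\pi_1C(V_{k+1},V_k)$, a contradiction.
\end{proof}

\subsection{Ends, triangulations and laminations}

A contractible open $n$-manifold $M$ has one end. It is \emph{semistable} if the inverse sequence of fundamental groups of its neighborhoods of infinity is pro-equivalent to a sequence of surjections. We use only the following consequence, known as \emph{end $1$-movability}:
\begin{itemize}
\item[($\ast$)] For each compact $K$ there is a compact $K'\supset K$ such that, for every compact $K''$, each loop in $M-K'$ is freely homotopic in $M-K$ to a loop in $M-K''$.
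\end{itemize}

A simplicial complex is \emph{ordered} if the vertices of each simplex are linearly ordered, compatibly with passage to faces. Isomorphisms of ordered complexes preserve these orders. An $n$-simplex will be called a \emph{chamber}. We need three standard facts.

\smallskip
\noindent\textbf{Extension.} An ordered triangulation of the boundary of a compact manifold extends to an ordered triangulation of the manifold in which the boundary is a full subcomplex, and in which interior vertices come after boundary vertices. To see this, extend the triangulation using a collar, take a derived subdivision relative to the boundary, and order the interior vertices arbitrarily; see \cite{RS}. All extensions below are of this kind.

\smallskip
\noindent\textbf{Small sets.} Put $\eps=1/(2n+2)$. In a triangulated $n$-manifold, every set of diameter less than $\eps$ lies in the open star of a vertex. Indeed, barycentric coordinates are $2$-Lipschitz, and each point has one that is at least $1/(n+1)$. A subcomplex that meets the open star of $v$ contains $v$. In particular, disjoint subcomplexes are at least $\eps$ apart.

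\smallskip
\noindent\textbf{Edgewise subdivision} \cite{EG}\textbf{.} Identify each ordered $d$-simplex with the model
\[
\Delta^d=\{1\geq x_1\geq\dots\geq x_d\geq0\}\subset\R^d,
\]
and cut it along the hyperplanes $Lx_i\in\Z$ and $L(x_i-x_j)\in\Z$, where $L$ is a positive integer. The pieces are simplices, ordered coordinatewise. Each is carried onto $\Delta^d$ by an order-preserving similarity. This subdivides an ordered complex $X$ into an ordered complex $X[L]$, and $X[L][L']=X[LL']$. When both complexes have their unit metrics, the identity $X[L]\to X$ is $(c/L)$-Lipschitz, where $c$ depends only on the dimension.

\smallskip
To control valence we measure solid angles in the model $\Delta^n$. For a point $x$ of an ordered $n$-manifold, let $\Theta(x)$ be the sum of the solid angles at $x$ of all chambers containing $x$. Then $\Theta$ is unchanged by edgewise subdivision. Each summand lies between two positive constants, so a bound on $\Theta$ is equivalent to a bound on valence.

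A \emph{compact lamination by triangulated manifolds} is a compact metrizable space covered by charts of the form (open vertex star)$\times$(compact totally disconnected set), with transition maps that preserve the plaques and their triangulations. It is \emph{minimal} if every leaf is dense. It is \emph{uniquely ergodic} if it has a nonzero holonomy-invariant transverse measure, unique up to scale. A sequence of pointed complexes \emph{converges} if, for each $r$, the $r$-balls about the base points are eventually isomorphic to that of the limit.

\section{Substitutions, uniform contractibility, and non-semistability}\label{general}

Let $\mathcal T$ be a finite set of compact connected ordered $n$-manifolds with nonempty boundary, called \emph{prototiles}. A \emph{tiled manifold} is a connected ordered $n$-manifold covered by subcomplexes, called \emph{tiles}, so that each chamber lies in exactly one tile and each tile is identified with a prototile. Distinct tiles meet only in their boundaries.

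A \emph{clasping substitution} consists of a positive integer $\lambda$ and, for each $Q\in\mathcal T$, a compact tiled manifold $\sigma Q$, two maps $h,p\colon\sigma Q\to Q$, and a solid torus $\wh Q\supset Q$. These must satisfy the following conditions.
\begin{enumerate}
\item[(S1)] The union of the chambers of $\sigma Q$ that meet its boundary is isomorphic to the corresponding union in $Q[\lambda]$, by an isomorphism that restricts to an isomorphism $b\colon\partial(\sigma Q)\to(\partial Q)[\lambda]$.
\item[(S2)] The map $h$ is a PL homeomorphism. Both $h$ and $p$ equal $b$ on the boundary, and they are homotopic rel boundary.
\item[(S3)] The map $p$ multiplies the length of every path by at most $1/2$.
\item[(S4)] There is a prototile $R$ that occurs in every $\sigma Q$ as a tile disjoint from $\partial(\sigma Q)$.
\item[(S5)] The interior of $Q$ contains a solid torus that is concentric in $\wh Q$. There are two disjoint edge loops in $\partial Q\cap\partial\wh Q$, each essential in $\partial\wh Q$. For each tile $P$ of $\sigma Q$, the inclusion of $P$ extends to an embedding $\wh P\subset\sigma Q$ such that $h(\wh P)$ is clasped in $\wh Q$.
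\end{enumerate}

For the rest of this section we fix such a substitution. Given a tiled manifold $M$, replace each tile $Q$ by $\sigma Q$, gluing by means of $b$. This gives a tiled manifold $\sigma M$, a homeomorphism $h\colon\sigma M\to M$, and a $\frac12$-Lipschitz map $p\colon\sigma M\to M$. Iterating, we obtain $h^k,p^k\colon\sigma^kM\to M$.

The copies of $\sigma^kQ$ in $\sigma^kM$ are the \emph{$k$-supertiles}. The maps $h^k$ and $p^k$ send each of them into the corresponding tile. They agree on its boundary and are homotopic rel that boundary. Consequently,
\begin{equation}\label{he}\tag{$\dagger$}
p^k\colon\sigma^k\Sigma\to\Sigma\ \text{ is a homotopy equivalence for every union $\Sigma$ of tiles of $M$.}
\end{equation}

A \emph{tower} is a sequence $M_0,M_1,\dots$ of tiled manifolds without boundary, together with identifications $M_k=\sigma M_{k+1}$. We prove three propositions. The first two concern an arbitrary tower, and the third assembles towers into a lamination.

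\begin{proposition}\label{contractible}
There is a polynomial that is a contractibility function for $M_0$, for every tower.
\end{proposition}

\begin{proof}
Let $a\geq2$ bound both the number of chambers in a prototile and the number of tiles in any $\sigma Q$. Then a $k$-supertile has diameter at most $a^{k+1}$.

Let $B\subset M_0$ be a ball of radius $r\geq1$, and let $k$ be least with $2r<2^k\eps$. Then $p^k(B)$ lies in the open star of a vertex $v$ of $M_k$. Let $\Sigma$ be the union of the tiles that contain $v$. Every tile meeting the open star contains $v$, so $B\subset\sigma^k\Sigma$. The open star is contractible, so \eqref{he} shows that $B$ is null-homotopic in $\sigma^k\Sigma$. This set has diameter at most $2a^{k+1}$, and $2^k\leq4r/\eps$.
\end{proof}

In particular $M_0$ is a contractible open manifold.

\begin{proposition}\label{nonsemistable}
For every tower, $M_0$ fails condition \textup{($\ast$)}. Hence it is not semistable.
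\end{proposition}

\begin{proof}
Choose any tile $P_0$ of $M_0$. Let $P_k$ be the $k$-supertile containing it, and let $Q_k=h^k(P_k)$ be the corresponding tile of $M_k$. By (S5), $\wh Q_k$ is embedded in $\sigma Q_{k+1}\subset M_k$. Put $V_k=(h^k)^{-1}(\wh Q_k)$. Then
\[
P_k\subset V_k\subset P_{k+1},
\]
and $V_k$ is clasped in $V_{k+1}$. Let $K\subset\inte P_0$ be a solid torus that is concentric in $V_0$.

Suppose that $K'$ is as in ($\ast$). The two loops in $\partial Q_k$ given by (S5) pull back under $h^k$ to essential loops of $\partial V_k$. These lie in $\partial P_k$, where $h^k=p^k$, so they are at least $2^k\eps$ apart. Fix $k$ so large that one of them, say $\mu$, misses $K'$. By ($\ast$), there is a homotopy in $M_0-K$ from $\mu$ to a loop outside $V_{k+1}$. Let $Z$ be the union of $P_0$ and the image of this homotopy.

The sets $P_m$ need not exhaust $M_0$, so we must move the homotopy into one of them.

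\medskip
\noindent\textbf{Claim.} \emph{For large $m$ there is a map $f\colon Z\to P_m$ that is the identity on $Z\cap P_m$ and sends $Z-P_m$ into $\partial P_m$.}
\medskip

For large $m$, the set $p^m(Z)$ lies in the open star $O$ of a vertex $v$ of $M_m$. Since $Z\supset P_0$, we have $v\in Q_m$. If $v\in\inte Q_m$, then $Z\subset P_m$ and there is nothing to prove.

Otherwise $O\cap\partial Q_m$ is the open star of $v$ in $\partial Q_m$. It is a contractible ANR and is closed in $O$, so there is a retraction $q\colon O\to O\cap\partial Q_m$. Recall that $p^m$ restricts to a homeomorphism $\partial P_m\to\partial Q_m$. Define $f$ on $Z-\inte P_m$ by
\[
f=(p^m|_{\partial P_m})^{-1}\circ q\circ p^m.
\]
This is the identity on $Z\cap\partial P_m$, so it extends by the identity over $Z\cap P_m$. The claim follows.

Take $m\geq k+2$. Both $K$ and $\inte V_{k+1}$ lie in $\inte P_m$. So composing with $f$ gives a homotopy in $P_m-K\subset C(V_m,K)$ from $\mu$ to a loop that misses $\inte V_{k+1}$. This contradicts Lemma \ref{stuck}.
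\end{proof}

Towers arise as limits. The \emph{$k$-address} of a chamber in a $k$-supertile consists of the prototile $Q$ and the position of the chamber in $\sigma^kQ$. There are finitely many $k$-addresses. They determine the $k$-supertiles, as well as the $j$-addresses for $j<k$.

\begin{lemma}\label{limits}
Let $N$ be a tiled manifold of bounded valence.
\begin{enumerate}
\item The manifolds $\sigma^jN$ have uniformly bounded valence.
\item Choose base points in infinitely many of the $\sigma^jN$, at distances from the boundary (if there is one) that tend to infinity. Then a subsequence converges, together with all addresses, to the manifold $M_0$ of a tower.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a tiled manifold and $x\in\sigma M$. If $x$ is interior to a $1$-supertile, then $\Theta(x)$ is at most the maximum of $\Theta$ on the finitely many $\sigma Q$. Otherwise $\Theta(x)=\Theta(h(x))$, by (S1) and the invariance of $\Theta$ under subdivision. Induction proves (1).

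By (1), a diagonal argument gives a subsequence that converges with all addresses. The limit $M_0$ is an ordered manifold without boundary. For each $k$, the addresses divide it into $k$-supertiles. Any finite union of these also occurs in some $\sigma^jN$. So they are glued to each other by subdivisions of simplicial identifications between the boundaries of the corresponding prototiles. Making those identifications on the prototiles yields a complex $M_k$ with $\sigma^kM_k=M_0$. It is a manifold because $h^k$ is a PL homeomorphism, and $M_k=\sigma M_{k+1}$ by construction.
\end{proof}

The next proof is the usual construction of a tiling space \cite{AP,Gh}. We add a coloring to remove symmetries, in the spirit of \cite{AB}.

\begin{proposition}\label{lamination}
There is a compact, minimal, uniquely ergodic lamination in which every leaf is the manifold $M_0$ of a tower.
\end{proposition}

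\begin{proof}
Discard the prototiles that occur in no $\sigma^kR$. By Lemma \ref{limits}, there is a number $D$ such that each chamber of each $\sigma^kQ$ meets fewer than $D$ other chambers.

Using $D$ colors, color the chambers of $\sigma^kQ$ that miss its boundary, so that chambers which meet have different colors. Do this by induction on $k$. Keep the colors already chosen inside the $(k-1)$-supertiles; these do not conflict, since they were assigned away from the boundaries. Then color the remaining chambers one at a time.

\medskip
\noindent\textbf{The space.} A \emph{step} is a move from a chamber to one that meets it. An \emph{$r$-patch} is the isomorphism class of the union of all chambers within $r$ steps of a base chamber in some $\sigma^kR$, $k\geq r$, provided none of them meets the boundary. Its chambers are labelled with their colors and $r$-addresses. There are finitely many $r$-patches for each $r$. Let $\Omega$ be the inverse limit of these finite sets. By (S3) and (S4), $\sigma^{k+1}R$ contains a copy of $\sigma^kR$ at distance at least $2^k\eps$ from its boundary. So $\Omega$ is nonempty. By the proof of Lemma \ref{limits}, each point of $\Omega$ is a tower with a coloring of $M_0$ and a base chamber.

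Let $\Lambda$ be the set of isomorphism classes of these colored towers with a marked point of $M_0$, topologized as a quotient of $\Omega\times\Delta^n$. Fix a colored vertex star. It has no nontrivial automorphism. Also, two vertices of one chamber cannot both have a star of this type, since the color of the chamber determines which of its vertices is the center. So the classes whose marked point lies in an open star of this type form a product of that open star with a closed and open subset of $\Omega$. These charts make $\Lambda$ a compact lamination.

\medskip
\noindent\textbf{The leaves.} Each leaf is $M_0/G$, where $G$ is the group of automorphisms of $M_0$ that preserve colors and addresses. An element of $G$ that fixes a point fixes the chambers containing it, and is therefore the identity. So $G$ acts freely.

Distinct chambers of one $G$-orbit have the same addresses, so they lie in distinct $k$-supertiles for every $k$. For large $k$, a given bounded set is mapped by $p^k$ into an open vertex star, and hence meets at most $D$ of the $k$-supertiles. Thus $G$ is finite. A finite group acting freely on a contractible manifold is trivial. So the leaf is $M_0$.

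\medskip
\noindent\textbf{Minimality.} Each patch occurs in some $\sigma^kR$. By (S4) it then occurs, with the same labels, in every $(k+1)$-supertile. So every leaf is dense.

\medskip
\noindent\textbf{Unique ergodicity.} Let $S(P,Q)$ be the number of tiles of type $P$ in $\sigma Q$. The matrix $S$ is primitive by (S4). Weight the tiles by its left Perron eigenvector, so that $\sigma$ multiplies total weight by a constant. By (S4) there is $\eta>0$ such that the tiles meeting $\partial(\sigma Q)$ carry at most the fraction $1-\eta$ of the weight of $\sigma Q$. By induction, the tiles meeting $\partial(\sigma^kQ)$ carry at most the fraction $(1-\eta)^k$. Since valence is bounded, we conclude:
\begin{itemize}
\item[($\ddagger$)] For each $r$, the proportion of chambers of $\sigma^kQ$ that are within $r$ steps of a chamber meeting the boundary tends to $0$ as $k\to\infty$.
\end{itemize}

A normalized invariant transverse measure is the same as a probability measure on $\Omega$ that is invariant under moving the base chamber. Choose a uniformly random chamber of $\sigma^kR$, and take a limit point of the distributions of the patches around it. By ($\ddagger$), this is such a measure.

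Conversely, let $\nu$ be any such measure. By invariance, all $k$-addresses in $\sigma^kQ$ have the same measure $m_k(Q)$, and $m_k=Sm_{k+1}$. Thus $m_k$ lies in the image of the nonnegative cone under every power of $S$. By the Perron--Frobenius theorem it is a multiple of the right Perron eigenvector. The multiple is fixed by $\nu(\Omega)=1$. For $k\geq r$, the $k$-address of the base chamber determines its $r$-patch, except for the chambers described in ($\ddagger$). Letting $k\to\infty$, we see that the measure of every patch is determined.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{tori}}\label{construction}

It remains to build a clasping substitution. We first fix the prototiles. We then show that they can tile a compact manifold as finely as we wish, with every tile running around a prescribed solid torus. Finally we apply this to the prototiles themselves.

\subsection{The prototiles}

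Put $s=n+2$ and $\Delta=\Delta^n[s]$. Use barycentric coordinates $y_0,\dots,y_n\geq0$ scaled to have sum $s$, and let $\varphi_i=\{y_i=0\}$ be the $i$th face. The hyperplanes $y_i\in\Z$ are among those used in the subdivision. So the following sets are subcomplexes:
\[
B_\ast=\{y_j\geq1\text{ for all }j\},\qquad
B_i=\{y_i\leq1,\ y_j\geq1\text{ for }j\neq i\},\qquad
\delta_i=B_i\cap\varphi_i.
\]
Here $B_\ast$ is an $n$-simplex and $\delta_i$ is an $(n-1)$-disk in $\inte\varphi_i$. The frustum $B_i$ joins $\delta_i$ to a face of $B_\ast$. For $J\subset\{0,\dots,n\}$, the union
\[
B_J=B_\ast\cup\bigcup_{i\in J}B_i
\]
is an $n$-ball. It meets $\partial\Delta$ exactly in the disjoint disks $\delta_i$, $i\in J$.

Fix a solid torus $H$, an ordered triangulation $T$ of $\partial H$, and an $(n-1)$-simplex $\varphi$ of $T$. Choose them so that $T$ has two disjoint essential edge loops that miss $\varphi$. The orders identify $\varphi[s]$ with each $\varphi_i$. Let $\delta\subset\varphi[s]$ be the disk that corresponds to the $\delta_i$, and put $F=T[s]-\inte\delta$.

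There is one \emph{ordinary prototile} $P$ for each index $o\in\{0,\dots,n\}$ and each set $I$ of other indices. Put $J=I\cup\{o\}$. The prototile is built in three steps.

\medskip
\noindent\textbf{Step 1.} \emph{The peg.} Let $\wh P=\Delta\cup H$, where $\delta$ is glued to $\delta_o$. Both $\wh P$ and $\wh B=B_J\cup H$ are solid tori, and $H$ is concentric in each. So $\wh B$ is concentric in $\wh P$.

\medskip
\noindent\textbf{Step 2.} \emph{The sockets.} Write $\wh B\cong D^2\times\T^{n-2}$. Disjoint disks in $\inte D^2$ give disjoint concentric solid tori $H_P$ and $H_i$, $i\in I$, in $\inte\wh B$. Join each $H_i$ to $\delta_i$ by a tube that meets $\partial\wh B$ exactly in $\delta_i$. Since $n\geq3$, the tubes can be taken disjoint from each other and from the other solid tori.

The union of $H_i$ with its tube is the image of an embedding $e_i\colon H\to\wh B$ that restricts to the given identification $\delta\to\delta_i$. This follows from the disk theorem \cite{RS}, because $H$ has an orientation-reversing homeomorphism. By Lemma \ref{concentric}, $H_P$ and all the $e_i(H)$ are concentric in $\wh P$. Define
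\[
P=\overline{\wh P-\textstyle\bigcup_{i\in I}e_i(H)},\qquad
B'=\overline{\wh B-\textstyle\bigcup_{i\in I}e_i(H)}.
\]
Thus $P$ is obtained from $\Delta$ by replacing $B_J$ with $B'$. The boundary of $B'$ is $\partial B_J$ with each $\delta_i$, $i\in J$, replaced by a copy of $F$.

\medskip
\noindent\textbf{Step 3.} \emph{The triangulation.} By Lemma \ref{whitehead}, choose a solid torus $V_P\subset\inte H_P$ that is clasped and null-homotopic in $H_P$. Then $V_P$ is clasped in $\wh P$ and null-homotopic in $P$. Extend the ordered triangulation of $\partial B'$ over $B'$ so that $V_P$ is a subcomplex. On the rest of $P$, keep the triangulation of $\Delta$.

\medskip
There is one more prototile, the \emph{root} $R$. It is built in the same way with $o=n$ and $I=\{0,\dots,n-1\}$, except that in Step 1 all of $\varphi[s]$ is glued to $\varphi_n$. Let $\mathcal T$ be the resulting finite set. The first two assertions of (S5) hold, by the choice of $H_P$ and of $T$.

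We also fix a PL \emph{collapsing map} $\kappa\colon P\to\Delta$ for each prototile. Choose once and for all a PL map $F\to\delta$ that is the identity on $\partial\delta$. For an ordinary prototile, let $\kappa$ be this map on each copy of $F$, and the identity on $\overline{\Delta-B_J}$. For the root, do the same except on the peg, where we map $\partial H-\inte\varphi$ into $\varphi_n$ by any PL map that is the identity on $\partial\varphi$. In either case $\kappa$ is now defined on $\partial B'$. It extends over $B'$ because $\Delta$ is a ball.

\subsection{Threading a solid torus through a triangulation}

The following lemma is the heart of the construction.

\begin{lemma}\label{threading}
Let $N$ be a compact connected $n$-manifold, and let $V\subset\inte N$ be a solid torus, identified with $H$. Give $E=N-\inte V$ an ordered triangulation that restricts to $T$ on $\partial V$. Assume that the last vertex of the chamber $\Delta_\ast$ containing $\varphi$ lies in $\inte E$. Then there are a tiled manifold $N'$, with one tile for each chamber of $E$, and a PL homeomorphism $h\colon N'\to N$ with the following properties.
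\begin{enumerate}
\item The complexes $N'$ and $E[s]$ have the same chambers meeting $\partial N$, and $h$ is the identity on $\partial N$. The tile for $\Delta_\ast$ has type $R$ and misses $\partial N$.
\item For each tile $P$, the inclusion extends to an embedding $\wh P\subset N'$. If $N$ lies in a solid torus $W$ in which $V$ is clasped, then $h(\wh P)$ is clasped in $W$. If $\pi_1(V)\to\pi_1(N)$ is trivial, then so is $\pi_1(P)\to\pi_1(N')$.
\item Let $g\colon N\to N$ be a map that is constant on $V$. Regard each $\kappa$ as a map from a tile to its chamber of $E$. Then the maps $g\circ\kappa$ fit together to give a map $N'\to N$ that is homotopic to $g\circ h$ rel boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
The face $\varphi$ is the $n$th face of $\Delta_\ast$, and the other $n$ faces of $\Delta_\ast$ are not contained in $\partial E$. Choose a spanning tree of the dual graph of $E$ that contains the $n$ edges at $\Delta_\ast$, and root it at $\Delta_\ast$.

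Replace $\Delta_\ast$ by a copy of $R$. Replace every other chamber by the ordinary prototile for which $o$ indexes the face toward its parent and $I$ indexes the faces toward its children. Glue these tiles along the faces crossed by the tree, matching the copy of $F$ on each peg with the copy of $F$ in the parent's socket. Call the result $Y$. Gluing the chambers themselves along the same faces gives an $n$-ball $\wt E$.

For a chamber $\tau$, let $\wt E_\tau\subset\wt E$ be the ball formed by $\tau$ and its descendants. Let $Y_\tau\subset Y$ be the union of their tiles. Attach $H$ to $\wt E_\tau$ just as the peg of $\tau$ is attached. The manifolds $Y_\tau$ and $\wt E_\tau\cup H$ then have the same boundary.

\medskip
\noindent\textbf{Claim.} \emph{There is a PL homeomorphism $Y_\tau\to\wt E_\tau\cup H$ that is the identity on the boundary. For each tile $P$ of $Y_\tau$, the inclusion extends to an embedding of $\wh P$ as a concentric solid torus in $Y_\tau$, with $\wh P-P\subset\inte Y_\tau$.}
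\medskip

We use induction, starting at the leaves of the tree. Let $P$ be the tile of $\tau$, and let $\tau_i$, $i\in I$, be its children. By the inductive hypothesis we may replace each $Y_{\tau_i}$ by $\wt E_{\tau_i}\cup H$, without moving $P$ or $\partial Y_\tau$. The copies of $H$ then fill the sockets of $P$ and turn it into $\wh P=\tau\cup H$. What remains are the balls $\wt E_{\tau_i}$, attached along the faces $\varphi_i$ of $\tau$. So the result is $\wt E_\tau\cup H$, and $\wh P$ is concentric in it. The set $\wh P-P$ misses the boundary.

The solid torus $e_i(H)$ is concentric in $\wh P$, hence in $Y_\tau$. It is also concentric in $Y_{\tau_i}\cong\wt E_{\tau_i}\cup e_i(H)$. By Lemma \ref{concentric}, $Y_{\tau_i}$ is concentric in $Y_\tau$. The same is then true of the solid tori already found in $Y_{\tau_i}$. This proves the claim.

\medskip
For $\tau=\Delta_\ast$ we get a homeomorphism $\wt h\colon Y\to\wt E\cup H$. The natural map $\wt E\cup H\to E\cup V=N$ makes identifications only on the boundary. Let $N'$ be obtained by making the same identifications on $\partial Y$, and let $h\colon N'\to N$ be induced by $\wt h$. Each chamber of $E$ is embedded in $N$, and so is $\Delta_\ast\cup_\varphi V$. Therefore each tile $P$ is embedded in $N'$, and by the claim so is $\wh P$.

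The complex $N'$ differs from $E[s]$ only in the balls $B_J$ and in the material attached along $\partial V$. These miss $\partial N$, as does $\Delta_\ast$. This proves (1).

For (2), remove thin open collars from $\wh P$, from $\wt h^{-1}(H)$, and from $Y$. We obtain solid tori $P^\circ$, $V^\circ$ and $Y^\circ$. If the last collar is thin enough, then $P^\circ$ and $V^\circ$ lie in $Y^\circ$. They are concentric in $Y^\circ$, by the claim and Lemma \ref{concentric}. Moreover $Y^\circ$ is embedded in $N'$. Thus in the diagram
\[
V\supset h(V^\circ)\subset h(Y^\circ)\supset h(P^\circ)\subset h(\wh P)
\]
every inclusion is concentric. By Lemma \ref{concentric}, if the first term is clasped in $W$, then so is the last. The final assertion of (2) holds because $P\to N'$ factors through $Y$, and $\pi_1(H)\to\pi_1(\wt E\cup H)$ is onto.

For (3), the maps $\kappa$ agree along the faces crossed by the tree, so they define a map $Y\to\wt E$. Let $A$ be the space obtained from $\wt E\cup H$ by collapsing $H$ to a point. Then $A=\wt E/\varphi$, so $A$ is contractible. The maps $\kappa$ and $\wt h$ induce two maps $Y\to A$. These agree on $\partial Y$, so they are homotopic rel $\partial Y$.

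Since $g$ is constant on $V$, it induces a map $A\to N$. Composing, we obtain a homotopy on $Y$ from $g\circ\kappa$ to $g\circ h$ that is stationary on $\partial Y$. It therefore descends to $N'$.
\end{proof}

\subsection{Construction of the substitution}

\begin{proposition}\label{exists}
The set $\mathcal T$ admits a clasping substitution.
\end{proposition}

\begin{proof}
Let $Q\in\mathcal T$. The subcomplex $V_Q$ misses $\partial Q$ and is null-homotopic in $Q$. By homotopy extension and relative simplicial approximation, there is a PL map $g\colon Q\to Q$ that is constant on $V_Q$ and homotopic to the identity rel $\partial Q$. Fix such a map for each $Q$.

Let $V\subset V_Q$ be the complement of an open collar of $\partial V_Q$, and identify $V$ with $H$. Given a positive integer $L$, triangulate $E=Q-\inte V$ as follows. On $Q-\inte V_Q$, use the $L$th edgewise subdivision. On the collar $V_Q-\inte V$, use an extension of $(\partial V_Q)[L]$ and $T$.

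Apply Lemma \ref{threading} with $N=Q$. Set $\sigma Q=N'$, keep the homeomorphism $h$, and put $p=g\circ\kappa$. With $\lambda=Ls$, part (1) of the lemma gives (S1) and (S4). Part (3) gives $p\simeq g\circ h\simeq h$ rel boundary, which is (S2). Since $V$ is clasped in $\wh Q$, part (2) completes (S5).

It remains to choose $L$. The prototiles and the maps $\kappa$ and $g$ were all fixed before $L$, and there are finitely many of them. So there are constants $c_1$ and $c_2$, independent of $L$ and $Q$, with the following properties. Each $\kappa$, viewed as a map to a unit chamber, is $c_1$-Lipschitz. On each unit chamber of $(Q-\inte V_Q)[L]$, the map $g$ is $(c_2/L)$-Lipschitz. On the other chambers of $E$ it is constant. Hence $p$ multiplies lengths by at most $c_1c_2/L$, and (S3) holds for $L\geq2c_1c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the lamination that Proposition \ref{lamination} associates to the substitution of Proposition \ref{exists}. Propositions \ref{contractible} and \ref{nonsemistable} apply to all of its leaves.
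\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
Let $V$ be a solid torus contained in a ball in $\T^n$, and extend $T$ over $\T^n-\inte V$. Lemma \ref{threading} gives a tiled manifold $N'\cong\T^n$. By part (2) of that lemma, the tiles lift to the universal cover $X$ of $N'$. Each $\sigma^jN'$ is a triangulated torus with universal cover $X_j=\sigma^jX$.

By Lemma \ref{limits}, the valences are uniformly bounded, and every subsequential pointed limit of the $X_j$ is the manifold $M_0$ of a tower. By Proposition \ref{nonsemistable}, no such limit is semistable.

Finally, let $B\subset X_j$ be a ball of radius $r\geq1$. If $2r<2^j\eps$, the proof of Proposition \ref{contractible} applies without change. Otherwise $a^j$ is bounded by a fixed polynomial in $r$. The space $X$ is bi-Lipschitz equivalent to $\R^n$, so $p^j(B)$ is null-homotopic in a ball of radius $cr$, for a constant $c$. Let $\Sigma$ be the union of the tiles that meet this ball. By \eqref{he}, $B$ is null-homotopic in $\sigma^j\Sigma$. Any two tiles of $\Sigma$ are joined by a chain of at most $c'r$ tiles, for a constant $c'$. So $\sigma^j\Sigma$ has diameter at most $c'ra^{j+1}$. This is bounded by a polynomial in $r$ that does not depend on $j$.
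\end{proof}

\section{An Open Question}

In our examples, the loops that cannot be pushed to infinity are detected by the boundaries of large supertiles. By ($\ddagger$), those boundaries occupy a vanishing proportion of the leaf. A cocompact group action allows nothing like this, since the translates of any nonempty set pass near every point. So a natural next case, between almost periodic manifolds and universal covers, is that of manifolds which look coarsely the same from all of their points.

\begin{question}
Let $M$ be a uniformly contractible triangulated open manifold of bounded valence. Suppose that each point of $M$ can be moved to any other by a quasi-isometry, with constants independent of the two points. Must $M$ have semistable fundamental group at infinity?
\end{question}

A positive answer would prove the Semistability Conjecture for closed aspherical PL manifolds.

\end{document}
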